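\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathfrak{bmo}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\title[The Leibniz rule in Triebel--Lizorkin spaces]{The exact range of the Leibniz rule in Triebel--Lizorkin spaces on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

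\begin{abstract}
We determine all the exponents for which the fractional Leibniz rule holds in the Triebel--Lizorkin spaces $F^{p,q}_\alpha$ of a sub-Laplacian with drift on a noncompact connected Lie group of local dimension $d$. For $\alpha\in\R$ and all other exponents in $(0,\infty]$, the rule holds if and only if either $\alpha>d(1/p-1)_+$, or $\alpha=0$, $q=2$ and $1<p<\infty$. With the Frazier--Jawerth definition of $F^{\infty,q}_\alpha$, the second case includes $p=\infty$. On the critical line $\alpha=d(1/p-1)>0$ we prove a weak type rule in the optimal range $q>p$. The main tool is a pointwise estimate of the Leibniz remainder by maximal functions.
\end{abstract}

\maketitle

\section{Introduction}
Much of the use of Triebel--Lizorkin spaces in nonlinear problems rests on the fractional Leibniz rule
\begin{equation}\label{rule}
\|fg\|_{F^{p,q}_\alpha}\lesssim \|f\|_{F^{p_1,q}_\alpha}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|g\|_{F^{p_4,q}_\alpha},
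\end{equation}
where
\begin{equation}\label{holder}
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\end{equation}
On $\R^d$, the case $p_2=p_3=\infty$ is classical, see~\cite[Section 4.6.4]{RS}. For finite exponents, Naibo and Thomson~\cite{NT} proved estimates of this form when $\alpha>d(1/\min(p,q,1)-1)$, with local Hardy spaces in place of the Lebesgue spaces. For the related Kato--Ponce inequality, the threshold $d(1/p-1)_+$ and the Lebesgue endpoints are studied in~\cite{GO,BL,OW}.

On Lie groups with a sub-Riemannian structure, Leibniz rules were obtained for Sobolev spaces in~\cite{CRT,BPTV}, and for Besov spaces on unimodular groups in~\cite{Fe}. Bruno, Peloso and Vallarino~\cite{BPV} introduced Triebel--Lizorkin spaces on arbitrary noncompact connected Lie groups, and proved~\eqref{rule} in~\cite[Theorem 7.1 (ii)]{BPV} for
\[
\alpha>0,\qquad p,p_1,p_4\in(1,\infty),\qquad p_2,p_3\in(1,\infty],\qquad q\in[1,\infty].
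\]
Their theory has recently been extended to weighted subcoercive operators~\cite{BCP}. In that framework Calzi studied the algebra properties in the Banach range~\cite{C1} and the Frazier--Jawerth spaces with $p=\infty$~\cite{C2}. Exponents smaller than $1$ have been treated under a global doubling condition, by Bui~\cite{Bui} and, on groups of polynomial growth, by Calzi~\cite{C3,C4}. Our purpose is to find the exact range of validity of~\eqref{rule}, with no assumption on the growth of the group.

\smallskip

The setting is that of~\cite{BPV}. We are given a noncompact connected Lie group $G$ with identity $e$, linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ which generate its Lie algebra, and a continuous positive character $\chi$. The measure $\mu$ has density $\chi$ with respect to a right Haar measure, and
\[
L=-\sum_{j=1}^\ell\big(X_j^2+(X_j\chi)(e)X_j\big)
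\]
is the associated sub-Laplacian with drift, which is nonnegative and essentially self-adjoint on $L^2(\mu)$, see~\cite{HMM}. We write $d$ for the local dimension. The spaces $F^{p,q}_\alpha$ are defined through the heat semigroup of $L$ by the formula of~\cite{BPV}, which we use for all $\alpha\in\R$ and $p,q\in(0,\infty]$.

Our main result (Theorem~\ref{main}) states that, for exponents in $(0,\infty]$ satisfying~\eqref{holder}, the rule~\eqref{rule} holds \emph{if and only if}
\[
\alpha>d\Big(\frac1p-1\Big)_+\qquad\text{or}\qquad \alpha=0,\quad q=2,\quad 1<p<\infty.
\]
Thus the threshold depends neither on $q$ nor on $p_1,\dots,p_4$, and Hardy spaces are never needed. To our knowledge, this characterization is new also on $\R^d$. When $p<1$ and $\alpha=d(1/p-1)$, we show that a weak type version of~\eqref{rule} holds for all $p_1,\dots,p_4$ precisely when $q>p$ (Theorem~\ref{weak}). We also find the exact range when the spaces with integrability exponent $\infty$ are given the Frazier--Jawerth norm (Theorem~\ref{FJ}).

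\smallskip

We do not use paraproducts. Following an idea of Kenig, Ponce and Vega~\cite{KPV}, we subtract the two leading terms, for which H\"older's inequality suffices. We then bound the remainder \emph{pointwise} by maximal functions (Theorem~\ref{pointwise}). At each point the remainder decays geometrically away from one scale, and this is why $q$ plays no role. The choice of a scale which balances two bounds goes back to Hedberg~\cite{He}. It underlies Oru's lemma, see~\cite{BM}, and is used at the level of norms in~\cite{BL,OW}. Other borrowed ideas are credited where they occur.

\smallskip

Section~\ref{sec:P} fixes the notation. Section~\ref{sec:H} contains the estimates for the heat semigroup needed for exponents below $1$, and Section~\ref{sec:L} some local inequalities of Gagliardo--Nirenberg type. The main theorem is proved in Section~\ref{sec:A}. Sections~\ref{sec:W} and~\ref{sec:F} deal with the critical line and with the Frazier--Jawerth spaces, and Section~\ref{sec:D} lists some open questions.

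\section{Preliminaries and Definitions}\label{sec:P}
Let $\delta$ be the modular function and $\lambda$ the left Haar measure for which $\dd\mu=\chi\delta^{-1}\dd\lambda$. The quasi-norm of $L^p=L^p(\mu)$ is $\|\cdot\|_p$, while all means $\fint$ are taken with respect to $\lambda$. We write $d_C$ for the Carnot--Carath\'eodory distance, which is geodesic and left-invariant, $B(x,s)$ for its balls, and $|x|=d_C(x,e)$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the functions, points and scales involved, and $A\approx B$ means $A\lesssim B\lesssim A$.

One has $\lambda(B(x,s))\approx s^d$ for bounded $s$, and the volume of large balls grows at most exponentially~\cite[Section 2]{BPV}. Hence there is $N_0\ge1$ such that
\begin{equation}\label{vol}
\int_G\e^{-N_0|y|/s}\,\dd\lambda(y)\lesssim s^d\quad(0<s\le1),\qquad (\chi\delta^{-1})(y)\le\e^{N_0|y|}.
\end{equation}
In particular, on balls of bounded radius the means with respect to $\lambda$ and $\mu$ are comparable. If $\Omega\subseteq G$ is open, let $\varrho_\Omega=\min(1,d_C(\cdot,G\setminus\Omega))$. By Vitali's lemma there are points $y_i\in\Omega$ such that, with $\sigma_i=\varrho_\Omega(y_i)$, the balls $B(y_i,\sigma_i/10)$ are disjoint and the balls $B(y_i,\sigma_i/2)$ cover $\Omega$. We call this a Whitney covering.

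The space $\Ss(G)$ consists of the smooth functions $\varphi$ such that $\e^{n|\cdot|}X_J\varphi$ is bounded for all $n$ and all $X_J=X_{j_1}\cdots X_{j_k}$; here $|J|=k$. A function $h$ is \emph{tempered} if $\fint_{B(x,1)}|h|$ grows at most exponentially. It is then identified with $h\,\dd\mu\in\Ss'(G)$.

We have $\e^{-tL}h(x)=\int_Gh(y)p_t(y^{-1}x)\,\dd\lambda(y)$, where $p_t(x^{-1})=(\chi\delta^{-1})(x)p_t(x)$ and, for $0<t\le2$ and some $b=b_J>0$,
\begin{equation}\label{gauss}
|X_Jp_t(x)|\lesssim t^{-(d+|J|)/2}\e^{-b|x|^2/t},\qquad p_t(e)\approx t^{-d/2}.
\end{equation}
See Lemma 3.1 and the proof of Lemma 3.2 in~\cite{BPV}. The character appearing there is absorbed by decreasing $b$, and the semigroup law extends the bounds from $t<1$ to $t\le2$. By symmetry, the same upper bounds hold for the derivatives of $p_t(y^{-1}x)$ in $y$.

Given $\alpha\in\R$, fix an integer $m\ge1$ with $2m>\alpha$, and set
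\[
Q_s=(s^2L)^m\e^{-s^2L},\qquad P_s=\sum_{k=0}^{m-1}\frac{(s^2L)^k}{k!}\,\e^{-s^2L}.
\]
Then $Q_s1=0$ and $s\partial_sP_s=-c_mQ_s$ with $c_m=2/(m-1)!$. For $f\in\Ss'(G)$ we have, see~\cite[(4.1)]{BPV},
\begin{equation}\label{calderon}
f=P_sf+c_m\int_0^sQ_\tau f\,\frac{\dd\tau}\tau\qquad\text{in }\Ss'(G).
\end{equation}

\begin{definition}
Let $p,q\in(0,\infty]$ and $L^q_*=L^q((0,1),\dd s/s)$. For $f\in\Ss'(G)$ put
\[
\Gs_qf=|\e^{-L/2}f|+\|s^{-\alpha}Q_sf\|_{L^q_*},\qquad f^*=\Gs_\infty f.
\]
The space $F^{p,q}_\alpha$ consists of those $f$ for which $\|f\|_{F^{p,q}_\alpha}=\|\Gs_qf\|_p$ is finite. By $F^{p,q}_\alpha\cap L^r$ we mean the set of tempered functions belonging to both spaces.
\end{definition}

For $\alpha\ge0$, $p,q\ge1$ and $m=[\alpha/2]+1$, this is~\cite[Definition 2.1]{BPV} with $t=s^2$. Our results hold for every admissible $m$.

For $0<s\le1$, $N,K>0$ and $r\in(0,\infty]$ we define
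\begin{gather*}
E_s^Nh(x)=s^{-d}\int_G\e^{-Nd_C(x,y)/s}|h(y)|\,\dd\lambda(y),\\
[h]_{r,K}(x,s)=\sup_{y\in G}\,\e^{-Kd_C(x,y)/s}\Big(\fint_{B(y,s)}|h|^r\Big)^{1/r},
\end{gather*}
with the essential supremum if $r=\infty$. We fix $K\ge1$, write $[h]_r=[h]_{r,K}$, and put
\[
\Ms_rh(x)=\sup_{0<s\le1}[h]_r(x,s).
\]
This function is lower semicontinuous, and $|h|\le\Ms_rh$ a.e. By H\"older's inequality, $[h]_r$ is nondecreasing in $r$ and log-convex in $1/r$, and $[h_1h_2]_{1,2K}\le[h_1]_u[h_2]_{u'}$ for $1\le u\le\infty$.

\begin{lemma}\label{basic}
Let $0<\sigma\le s\le1$, $r\in(0,\infty]$ and $K>0$.
\begin{itemize}
\item[(i)] $[h]_r(y,\sigma)\lesssim(s/\sigma)^{d/r}\e^{Kd_C(x,y)/s}[h]_r(x,s)$, with constant $1$ if $\sigma=s$.
\item[(ii)] If $1\le v\le u\le\infty$ and $N\ge2K+2N_0$, then
\[
[E^N_\sigma h]_u(x,s)\lesssim(s/\sigma)^{d(1/v-1/u)}[h]_v(x,s).
\]
In particular, $E_s^Nh(x)\lesssim[h]_1(x,s)$.
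\item[(iii)] If $r<\infty$ and $Kr\ge4N_0$, then $\Ms_r$ is bounded on $L^p$ for $p>r$ and is of weak type $(r,r)$. Moreover $\Ms_\infty h\le\|h\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the triangle inequality. By~\eqref{vol} and interpolation, $E_\sigma^{N/2}$ maps $L^v(\lambda)$ to $L^u(\lambda)$ with norm $\lesssim\sigma^{-d(1/v-1/u)}$. Write $h=\lambda(B(e,s))^{-1}\int_G h\mathbf 1_{B(z,s)}\,\dd\lambda(z)$. On $B(y,s)$ one has
\[
E^N_\sigma(h\mathbf 1_{B(z,s)})\lesssim\e^{-Nd_C(y,z)/(2s)}E_\sigma^{N/2}(h\mathbf 1_{B(z,s)}),
\]
so (ii) follows from Minkowski's inequality and~\eqref{vol}.

To prove (iii), let $M$ be the Hardy--Littlewood maximal operator over balls of radius at most $2$. Separating the cases $d_C(x,y)\le1$ and $d_C(x,y)>1$ in the definition of $[h]_r$, we get $(\Ms_rh)^r\lesssim M(|h|^r)+E_1^{Kr/2}(|h|^r)$. The operator $M$ is of weak type $(1,1)$ because $\mu$ is locally doubling. By~\eqref{vol}, the operators $E_s^N$ are uniformly bounded on $L^1$ and $L^\infty$ when $N\ge2N_0$. Interpolation concludes the proof.
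\end{proof}

Whenever (iii) is used, $K$ is understood to be large enough for the exponents involved.

\section{The heat semigroup}\label{sec:H}
By~\eqref{gauss}, for all $N$ and $J$, $0<s\le1$, $c\in[1/2,1]$ and tempered $h$,
\begin{equation}\label{dom}
s^{|J|}\big(|X_J\e^{-cs^2L}h|+|X_JP_sh|+|X_JQ_sh|\big)\lesssim E_s^Nh.
\end{equation}
The next two results replace~\eqref{dom} for exponents below $1$. Their proofs adapt the absorption argument of Str\"omberg and Torchinsky~\cite{ST}, together with Rychkov's way of removing the a priori assumption~\cite{Ry}.

\begin{proposition}\label{meanvalue}
Let $r,N\in(0,\infty)$ and let $J$ be a multi-index. For $f\in\Ss'(G)$ and $0<s\le1$,
\[
|s^{|J|}X_JQ_sf(x)|^r\lesssim\int_0^s\Big(\frac\tau s\Big)^NE_s^N(|Q_\tau f|^r)(x)\,\frac{\dd\tau}\tau .
\]
\end{proposition}

\begin{proof}
Call the right-hand side $I_N(x,s)$ and assume it is finite. It decreases with $N$. The case $r>1$ thus follows from the case $r=1$ by H\"older's inequality, and we assume $r\le1$. Let
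\[
S=\sup_{0<\sigma\le s,\ y\in G}(\sigma/s)^{N+d}\e^{-Nd_C(x,y)/s}|Q_\sigma f(y)|^r,
\]
and suppose first that $S<\infty$. Since $Q_\sigma f=(\sigma/\tau)^{2m}\e^{-(\sigma^2-\tau^2)L}Q_\tau f$, by~\eqref{dom}
\[
|\sigma^{|J|}X_JQ_\sigma f(y)|\lesssim\sigma^{-d}\int_{\sigma/4}^{\sigma/2}\int_G\e^{-Nd_C(y,z)/(r\sigma)}|Q_\tau f(z)|\,\dd\lambda(z)\,\frac{\dd\tau}\tau.
\]
We bound $|Q_\tau f(z)|^{1-r}$ by means of $S$, and use $d_C(y,z)/\sigma\ge(d_C(x,z)-d_C(x,y))/s$. This gives
\[
|\sigma^{|J|}X_JQ_\sigma f(y)|\lesssim\big((s/\sigma)^{N+d}\e^{Nd_C(x,y)/s}\big)^{1/r}S^{1/r-1}I_N(x,s).
\]
Taking $|J|=0$ we find $S\lesssim I_N(x,s)$. Taking then $\sigma=s$ and $y=x$ we obtain the statement.

It remains to show that $S<\infty$. By~\eqref{gauss} and the continuity of $f$ on $\Ss(G)$, there is $n$ such that $|Q_\sigma f(y)|\le C_f\sigma^{-n}\e^{n|y|}$. So the argument above applies, at every point and scale, with $N'=\max(N,n)$ in place of $N$. Therefore
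\[
|Q_\sigma f(y)|^r\le C_{N'}I_N(y,\sigma)\le C_{N'}(s/\sigma)^{N+d}\e^{Nd_C(x,y)/s}I_N(x,s),
\]
and $S$ is finite.
\end{proof}

\begin{lemma}\label{absorb}
Let $1<u\le\infty$, $0<r\le u$ and $0<\sigma\le s\le1$. If $[h]_{u,K'}(x,s)<\infty$ for some $K'$, then, with a constant independent of $K'$,
\[
[h]_u(x,s)\lesssim(s/\sigma)^{d(1/r-1/u)}[h]_r(x,s)+[h-P_\sigma h]_u(x,s).
\]
\end{lemma}

\begin{proof}
For $r\ge1$ use~\eqref{dom} and Lemma~\ref{basic}~(ii). For $r<1$ define $\eta\in(0,1)$ by $1=\eta/r+(1-\eta)/u$. The same estimates give
\[
[P_\sigma h]_u\lesssim(s/\sigma)^{d(1-1/u)}[h]_1\le\big((s/\sigma)^{d(1/r-1/u)}[h]_r\big)^\eta[h]_u^{1-\eta}.
\]
By Young's inequality the statement follows if $[h]_u(x,s)<\infty$. In particular it holds at every point with $\max(K,K')$ in place of $K$. Let $A(x)$ be the right-hand side of the statement. Then the $L^u$ mean of $h$ on $B(y,s)$ is at most $C_{K'}A(y)\le C_{K'}\e^{Kd_C(x,y)/s}A(x)$. Thus $[h]_u(x,s)$ is finite whenever $A(x)$ is.
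\end{proof}

\begin{proposition}\label{peetre}
Let $p,q,r\in(0,\infty]$ and $f\in\Ss'(G)$. For every $J$ and $0<s\le1$,
\begin{itemize}
\item[(i)] $[s^{|J|}X_JQ_sf]_\infty(x,s)\lesssim s^\alpha[\Gs_qf]_r(x,s)$;
\item[(ii)] $[X_JP_1f]_\infty(x,1)\lesssim[\Gs_qf]_r(x,1)$;
\item[(iii)] $\|f^*\|_p\lesssim\|f\|_{F^{p,q}_\alpha}$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $r<\min(p,q)$. For large $N$, Proposition~\ref{meanvalue} and H\"older's inequality in $\tau$ give $|s^{|J|}X_JQ_sf|^r\lesssim s^{\alpha r}E_s^N((\Gs_qf)^r)$. Then (i) follows from Lemma~\ref{basic}~(ii) with $Kr$ in place of $K$. Part (iii) follows from (i) and Lemma~\ref{basic}~(iii).

To prove (ii), let $h=\e^{-L/2}f$, a smooth function of at most exponential growth. Since $Q_\tau h=(2\tau^2)^m\e^{-\tau^2L}Q_{1/\sqrt2}f$, part (i),~\eqref{calderon} and Lemma~\ref{basic} yield $[h-P_1h]_\infty(x,1)\lesssim[\Gs_qf]_r(x,1)$. As $|h|\le\Gs_qf$, Lemma~\ref{absorb} gives the same bound for $[h]_\infty(x,1)$. It remains to apply~\eqref{dom} to $P_1f=\sum_{k<m}L^k\e^{-L/2}h/k!$.
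\end{proof}

Our counterexamples need a lower bound. Let $k_s=(s^2L)^mp_{s^2}$ be the convolution kernel of $Q_s$.

\begin{lemma}\label{lower}
For every integer $k\ge1$ and all small $t$, one has $t^kL^kp_t(e)\approx t^{-d/2}$. Moreover, there is $c_0\in(0,1)$ such that $k_s(x)\gtrsim s^{-d}$ whenever $|x|\le c_0s$ and $s\le c_0$.
\end{lemma}

\begin{proof}
We have $(-\partial_t)^kp_t(e)=\langle L^kp_{t/2},p_{t/2}\rangle_{L^2}\ge0$. By Bernstein's theorem, $t\mapsto p_t(e)$ is the Laplace transform of a positive measure on $[0,\infty)$. Integrating the inequality $(Ct\xi)^k\e^{-t\xi}\ge\e^{-t\xi}-\e^{1-Ct\xi}$ against it, we get $C^kt^kL^kp_t(e)\ge p_t(e)-\e\, p_{Ct}(e)$. For $C$ large and $Ct\le1$, this is $\gtrsim t^{-d/2}$ by~\eqref{gauss}. The remaining assertions follow from the upper bounds in~\eqref{gauss}, which include $|X_jk_s|\lesssim s^{-d-1}$.
\end{proof}

\section{Local embeddings}\label{sec:L}
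In this section $\alpha>0$, and all brackets are evaluated at a fixed pair $(x,s)$ with $0<s\le1$. We write $f^\sharp_\sigma=f-P_\sigma f$.

\begin{lemma}\label{sobolev}
Let $r\in(0,\infty]$, $a=1/r-\alpha/d$, and let $u\in[1,\infty]$ satisfy $1/u\ge a$ and $(u,a)\ne(\infty,0)$. If $f\in\Ss'(G)$ and $[f^*]_r<\infty$, then $f$ is a tempered function,~\eqref{calderon} holds almost everywhere, and
\[
[f^\sharp_\sigma]_u\lesssim\sigma^\alpha(s/\sigma)^{d(1/r-1/u)_+}[f^*]_r\qquad(0<\sigma\le s).
\]
\end{lemma}

\begin{proof}
By~\eqref{calderon}, all the assertions follow if we prove the estimate for $H=\int_0^\sigma|Q_\tau f|\,\dd\tau/\tau$. If $u\le r$, it suffices to note that $H\lesssim\sigma^\alpha f^*$. Let $u>r$, fix $y$, and put $\Lambda=\e^{Kd_C(x,y)/s}[f^*]_r$. By Proposition~\ref{peetre}~(i) and Lemma~\ref{basic}~(i), on $B(y,s)$
\[
|Q_\tau f|\lesssim\tau^\alpha\min\big(f^*,(s/\tau)^{d/r}\Lambda\big).
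\]
We deduce that $H\lesssim\sigma^\alpha(s/\sigma)^{d(1/r-1/u)}(f^*)^{r/u}\Lambda^{1-r/u}$ there. Indeed, if $1/u>a$ we bound the minimum by the geometric mean with weights $r/u$ and $1-r/u$. If $1/u=a>0$, then $\alpha<d/r$ and we split the integral at $\tau=s(\Lambda/f^*)^{r/d}$, as in~\cite{He}. Taking the $L^u$ mean on $B(y,s)$ completes the proof.
\end{proof}

\begin{lemma}\label{GN}
Let $r,\tilde r\in(0,\infty]$, $a=1/r-\alpha/d\le1$ and $b=1/\tilde r$. Suppose that $s^\alpha[f^*]_r\le z<\infty$.
\begin{itemize}
\item[(i)] $[f_s^\sharp]_1\lesssim z$ and $[P_sf]_\infty\lesssim[f]_{\tilde r}+z$.
\item[(ii)] Let $\theta\in(0,1)$ and $u\in(1,\infty)$ satisfy $1/u\ge\theta a+(1-\theta)b$. If $[f]_{\tilde r}\le1$, then
\[
[f^\sharp_s]_u\lesssim z^\theta,\qquad[f]_u\lesssim1+z^\theta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (i) is contained in Lemma~\ref{sobolev}. Let $h=P_sf$. Since
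\[
Q_\tau h=(\tau/s)^{2m}\e^{-\tau^2L}\sum_{k<m}\frac{(s^2L)^k}{k!}Q_sf,
\]
Proposition~\ref{peetre}~(i) and~\eqref{calderon} give $[h-P_sh]_\infty\lesssim z$. With $v=\min(\tilde r,1)$, Lemma~\ref{absorb} yields $[h]_\infty\lesssim[h]_v+z\lesssim[f]_{\tilde r}+[f_s^\sharp]_1+z$. This proves (i).

We turn to (ii). If $z\le1$, by (i) it is enough to estimate $f_s^\sharp$. When $1/u\ge a$, Lemma~\ref{sobolev} gives $[f^\sharp_s]_u\lesssim z\le z^\theta$. Otherwise $b<1/u<a\le1$. Then $[f^\sharp_s]_{1/a}\lesssim z$ by Lemma~\ref{sobolev}, and $[f^\sharp_s]_{\tilde r}\lesssim1$ by~\eqref{dom} and Lemma~\ref{basic}~(ii). We conclude by H\"older's inequality.

If $z\ge1$, it is enough to estimate $f$, because $[f_s^\sharp]_u\lesssim[f]_u$. There is nothing to prove when $u\le\tilde r$, so we assume $1/u<b$. Let $v=\max(u,r)$; then $a<1/v<b$. By Lemmas~\ref{absorb} and~\ref{sobolev},
\[
[f]_v\lesssim(s/\sigma)^{d(b-1/v)}+z\,(\sigma/s)^{d(1/v-a)}\qquad(0<\sigma\le s).
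\]
The choice $(s/\sigma)^{d(b-a)}=z$ gives $[f]_v\lesssim z^{(b-1/v)/(b-a)}$. By H\"older's inequality between $\tilde r$ and $v$, we get $[f]_u\lesssim z^{(b-1/u)/(b-a)}\le z^\theta$.
\end{proof}

We now consider exponents $r_1,\dots,r_4\in(0,\infty]$ such that
\begin{equation}\label{kappa}
\kappa\coloneqq\frac1{r_1}+\frac1{r_2}-\frac\alpha d=\frac1{r_3}+\frac1{r_4}-\frac\alpha d\le1.
\end{equation}

\begin{lemma}\label{bilinear}
Assume~\eqref{kappa}. There is $\eps\in[0,1)$, positive if $\kappa<1$ and zero if $\kappa=1$, with the following property. If $[f]_{r_3},[g]_{r_2}\le1$ and $s^\alpha[f^*]_{r_1},s^\alpha[g^*]_{r_4}\le z$, then
\[
[f^\sharp_sg^\sharp_s]_{1,2K}\lesssim z^{1+\eps},\qquad\big[\,|fg|+|f|+|g|\,\big]_{1,2K}\lesssim1+z^{1-\eps}.
\]
\end{lemma}

\begin{proof}
Let $a_1=1/r_1-\alpha/d$ and $a_4=1/r_4-\alpha/d$; both are at most $\kappa$. If $a_1=1$, then $\kappa=1$ and $r_2=\infty$. In this case $[g]_\infty+[g^\sharp_s]_\infty\lesssim1$, and we apply Lemma~\ref{GN}~(i) to $f$. The case $a_4=1$ is symmetric.

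Suppose that $a_1,a_4<1$, and put
\[
A(\theta)=\theta a_1+\frac{1-\theta}{r_3},\qquad\text{so that}\qquad\kappa-A(\theta)=(1-\theta)a_4+\frac\theta{r_2}.
\]
Since $A(1)<1$ and $A(0)=\kappa-a_4>\kappa-1$, there is $\theta\in(0,1)$ with $\kappa-1<A(\theta)<1$. We can then choose $u\in(1,\infty)$ with $A(\theta)\le1/u\le A(\theta)+1-\kappa$, the inequalities being strict if $\kappa<1$. Lemma~\ref{GN}~(ii) applies to $g$ with the pair $(1-\theta,u')$. It applies to $f$ with both pairs $(\theta\pm\eps,u)$, where $\eps>0$ is small if $\kappa<1$ and $\eps=0$ if $\kappa=1$. H\"older's inequality gives the two estimates.
\end{proof}

\section{Algebra Properties}\label{sec:A}
We can now state the main result.

\begin{theorem}\label{main}
Let $\alpha\in\R$, and let $p,p_1,p_2,p_3,p_4,q\in(0,\infty]$ satisfy~\eqref{holder}. Consider the conditions
\[
\textup{(a)}\ \ \alpha>d(1/p-1)_+,\qquad\qquad\textup{(b)}\ \ \alpha=0,\ q=2,\ 1<p<\infty.
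\]
\begin{itemize}
\item[(i)] Assume \textup{(a)} or \textup{(b)}. If $f\in F^{p_1,q}_\alpha\cap L^{p_3}$ and $g\in F^{p_4,q}_\alpha\cap L^{p_2}$, then $fg$ is a tempered function and~\eqref{rule} holds.
\item[(ii)] If~\eqref{rule} holds for all $f,g\in\Ss(G)$, then \textup{(a)} or \textup{(b)} holds.
\end{itemize}
\end{theorem}

If $\mu=\lambda$ and $\alpha>d/p$, then $F^{p,q}_\alpha\hookrightarrow L^\infty$, by Proposition~\ref{peetre} and Lemma~\ref{sobolev} with $r=p$, $u=\infty$ and $\sigma=s=1$. So the theorem has the following consequence.

\begin{corollary}
Let $p,q\in(0,\infty]$. If $\alpha>d(1/p-1)_+$, then $F^{p,q}_\alpha\cap L^\infty$ is an algebra. If $\mu=\lambda$ and $\alpha>d/p$, then so is $F^{p,q}_\alpha$.
\end{corollary}

\subsection{A pointwise estimate of the remainder}
Define
\begin{gather*}
\Rs_s(f,g)=Q_s(fg)-fQ_sg-gQ_sf,\\
T_q(f,g)=|\e^{-L/2}(fg)|+\|s^{-\alpha}\Rs_s(f,g)\|_{L^q_*},
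\end{gather*}
so that
\begin{equation}\label{split}
\Gs_q(fg)\lesssim|g|\,\Gs_qf+|f|\,\Gs_qg+T_q(f,g).
\end{equation}
In the next theorem, the right-hand side does not involve $q$.

\begin{theorem}\label{pointwise}
Let $\alpha>0$ and $q\in(0,\infty]$, and assume~\eqref{kappa} with $\kappa<1$. Let $f,g$ be tempered functions for which the four maximal functions below are finite a.e. Then $fg$ is tempered and, almost everywhere,
\begin{equation}\label{pw}
T_q(f,g)\lesssim\Ms_{r_1}(f^*)\,\Ms_{r_2}g+\Ms_{r_3}f\,\Ms_{r_4}(g^*).
\end{equation}
\end{theorem}

We first estimate each scale separately, allowing $\kappa=1$ for later use. Let $f,g$ be as in the theorem. We call a point $x$ \emph{regular} if $|f(x)|\le\Ms_{r_3}f(x)$, $|g(x)|\le\Ms_{r_2}g(x)$, and~\eqref{calderon} holds at $x$ for both $f$ and $g$. By Lemma~\ref{sobolev}, almost every point is regular. Given $R>0$, we call $x$ \emph{$R$-good} if
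\[
\Ms_{r_3}f(x)\le1,\quad\Ms_{r_2}g(x)\le1,\quad\Ms_{r_1}(f^*)(x)\le R^{-\alpha},\quad\Ms_{r_4}(g^*)(x)\le R^{-\alpha}.
\]
At such a point, the results of Section~\ref{sec:L} apply at every scale $s\le1$ with $z=(s/R)^\alpha$.

\begin{proposition}\label{scales}
Let $\alpha>0$, assume~\eqref{kappa}, and let $x$ be regular and $R$-good. Put $R_1=\min(R,1)$ and $\gamma=\min(1,\alpha,2m-\alpha)$. Then $fg$ is tempered and, for every $N$,
\begin{itemize}
\item[(i)] $|\e^{-L/2}(fg)(x)|\lesssim R^{-\alpha}$;
\item[(ii)] $|\Rs_s(f,g)(x)|\lesssim E^N_s(|fg|+|f|+|g|)(x)$ if $R<s\le1$;
\item[(iii)] $|\Rs_s(f,g)(x)|\lesssim(s/R)^\alpha(s/R_1)^{\gamma/2}+E_s^N(f^\sharp_sg^\sharp_s)(x)$ if $s\le R_1$.
\end{itemize}
\end{proposition}

\begin{proof}
The product is tempered by Lemma~\ref{bilinear}. For (i) it suffices to show that $[fg]_{1,2K}(x,1)\lesssim R^{-\alpha}$. If $R\le1$, this is Lemma~\ref{bilinear}. If $R>1$, write $fg=f_1^\sharp g_1^\sharp+gP_1f+f_1^\sharp P_1g$. The first term is covered by Lemma~\ref{bilinear}. For the others, note that $[P_1f]_\infty+[P_1g]_\infty\lesssim R^{-\alpha}$ by Proposition~\ref{peetre}~(ii), and $[g]_1+[f_1^\sharp]_1\lesssim1$ by Lemma~\ref{GN}~(i).

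Part (ii) follows from~\eqref{dom}, since $|f(x)|,|g(x)|\le1$. To prove (iii), set
\[
\phi=P_sf,\quad\psi=P_sg,\quad\zeta=s/R_1,\quad\beta=(R_1/R)^\alpha,\quad\Lambda=\log(\e/\zeta),\quad w=\e^{Kd_C(x,\cdot)/s}.
\]
Then $s\le\zeta\le1$, $\beta\le1$ and $z=(s/R)^\alpha=\beta\zeta^\alpha$. We expand $\Rs_s(\phi+f_s^\sharp,\psi+g_s^\sharp)$ by bilinearity, and proceed in three steps.

\smallskip

\textit{Step 1.} We estimate the derivatives of $\phi$; the same bounds hold for $\psi$. Write
\[
\phi=P_{R_1}f+c_m\int_s^{R_1}Q_\tau f\,\frac{\dd\tau}\tau.
\]
We have $|X_JP_{R_1}f|\lesssim\beta R_1^{-|J|}w$. If $R>1$, this is Proposition~\ref{peetre}~(ii). If $R\le1$, it follows from~\eqref{dom}, because $[f]_1(x,R)\lesssim1$ by Lemma~\ref{GN}~(i). Moreover $|X_JQ_\tau f|\lesssim\tau^{\alpha-|J|}R^{-\alpha}w$ for $s\le\tau\le1$, by Proposition~\ref{peetre}~(i). Hence
\begin{equation}\label{der}
|s^{|J|}X_J\phi|\lesssim\beta\Lambda\,\zeta^{\min(|J|,\alpha)}w.
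\end{equation}
Integrating along a geodesic, and using $s\le\zeta$ for the lower order terms of $L^m$, we obtain
\begin{equation}\label{der2}
|\phi-\phi(x)|\lesssim\Lambda\zeta^\gamma w^2,\qquad|(s^2L)^m\phi|\lesssim\Lambda zw.
\end{equation}

\textit{Step 2.} We estimate $\Rs_s(\phi,\psi)(x)$. By the product rule, it is the value at $x$ of
\[
\e^{-s^2L}\Big[(\phi-\phi(x))(s^2L)^m\psi+(\psi-\psi(x))(s^2L)^m\phi+s^{2m}\sum c_{IJ}\,X_I\phi\,X_J\psi\Big],
\]
where the $c_{IJ}$ are constants and the sum is over $|I|,|J|\ge1$ with $|I|+|J|\le2m$. For such indices
\[
2m-|I|-|J|+\min(|I|,\alpha)+\min(|J|,\alpha)\ge\min(2m,\alpha+1,2\alpha)=\alpha+\gamma.
\]
By~\eqref{der} and~\eqref{der2}, the function in square brackets is $\lesssim\Lambda^2\zeta^\gamma zw^3$ in modulus. Thus $|\Rs_s(\phi,\psi)(x)|\lesssim z\zeta^{\gamma/2}$.

\smallskip

\textit{Step 3.} We estimate the remaining terms. By Lemma~\ref{GN}~(i), Proposition~\ref{peetre}~(i) and the regularity of $x$, we have $[g^\sharp_s]_1(x,s)+|g_s^\sharp(x)|\lesssim z$, and likewise for $f$. Since $Q_s1=0$, by~\eqref{dom} and~\eqref{der2}
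\[
|\Rs_s(\phi,g^\sharp_s)(x)|=\big|Q_s\big[(\phi-\phi(x))(g_s^\sharp-g_s^\sharp(x))\big](x)\big|\lesssim\Lambda\zeta^\gamma z.
\]
The same bound holds for $\Rs_s(f_s^\sharp,\psi)(x)$. Finally, $|\Rs_s(f_s^\sharp,g_s^\sharp)(x)|\lesssim E_s^N(f_s^\sharp g_s^\sharp)(x)+z^2$, and $z^2\le z\zeta^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
We may assume $f,g\ne0$, so that the four maximal functions vanish nowhere. Fix a regular point $x$ at which they are finite. By homogeneity we may assume $\Ms_{r_3}f(x)=\Ms_{r_2}g(x)=1$. Define $R$ by letting $R^{-\alpha}$ be the right-hand side of~\eqref{pw} at $x$. Then $x$ is $R$-good. By Proposition~\ref{scales} and Lemmas~\ref{bilinear} and~\ref{basic}~(ii),
\[
s^{-\alpha}|\Rs_s(f,g)(x)|\lesssim R^{-\alpha}\cdot
\begin{cases}(s/R_1)^{\gamma/2}+(s/R)^{\alpha\eps}&\text{if }s\le R_1,\\ (R/s)^{\alpha\eps}&\text{if }R<s\le1.\end{cases}
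\]
Since $\eps>0$, the $L^q_*$ quasi-norm of the right-hand side is $\lesssim R^{-\alpha}$. Together with Proposition~\ref{scales}~(i), this gives~\eqref{pw}.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem~\ref{main}~\textup{(i)}]
Assume (a). Put $1/r_i=1/p_i+\eta$, with $\eta>0$ so small that $\kappa<1$. Then~\eqref{rule} follows from~\eqref{split}, Theorem~\ref{pointwise}, H\"older's inequality, Lemma~\ref{basic}~(iii) and Proposition~\ref{peetre}~(iii).

Assume (b). By~\cite[Theorems 4.1 and 5.2 (iii)]{BPV},
\begin{equation}\label{LP}
F^{v,2}_0=L^v\quad\text{with equivalent norms, for }1<v<\infty.
\end{equation}
If $p_1$ or $p_4$ is finite,~\eqref{rule} follows from H\"older's inequality. Otherwise $p_2=p_3=p$, and
\[
\|f\|_{2p}^2\approx\|\Gs_2f\|_{2p}^2\le\|\Gs_2f\|_p\|\Gs_2f\|_\infty\approx\|f\|_p\|f\|_{F^{\infty,2}_0}.
\]
The same holds for $g$. Hence $\|fg\|_p\le\|f\|_{2p}\|g\|_{2p}$ is controlled by the geometric mean of the two terms on the right of~\eqref{rule}.
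\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem~\ref{main}~\textup{(ii)}]
Assume that~\eqref{rule} holds on $\Ss(G)$. Step 1 settles the case $p\le1$, and the other steps the case $p>1$.

\smallskip

\textit{Step 1.} We show that $\alpha>d(1/p-1)$ if $p\le1$. Fix an integer $M>\max(d/p,|\alpha|)$. For small $\eps>0$ let
\[
f_\eps=c_\eps\,\eps^d(\eps^2L)^Mp_{\eps^2},
\]
where $c_\eps>0$ is chosen so that $\|f_\eps\|_2^2=\eps^d$. Since $\|L^Mp_t\|_2^2=L^{2M}p_{2t}(e)$, Lemma~\ref{lower} gives $c_\eps\approx1$. By~\eqref{gauss},
\[
|Q_sf_\eps(x)|\lesssim\eps^{d+2M}s^{2m}(s+\eps)^{-d-2M-2m}\e^{-b|x|^2/(s^2+\eps^2)},
\]
and $\e^{-L/2}f_\eps$ satisfies the bound with $s=1$. Considering $s\le\eps$ and $s>\eps$ separately, and decreasing $b$, we obtain
\begin{equation}\label{bump}
|f_\eps(x)|\lesssim\e^{-b|x|^2/\eps^2},\qquad\Gs_qf_\eps(x)\lesssim\eps^{-\alpha}(1+|x|/\eps)^{-M}\e^{-b|x|^2}.
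\end{equation}
Hence~\eqref{rule} gives $\|\eps^{-d}f_\eps^2\|_{F^{p,q}_\alpha}\lesssim\eps^{d/p-d-\alpha}$. The functions $\eps^{-d}f_\eps^2$ form an approximate identity, so $Q_s(\eps^{-d}f_\eps^2)\to k_s$ pointwise. By Fatou's lemma, the function $\|s^{-\alpha}k_s\|_{L^q_*}$ vanishes a.e.\ if $\alpha<d/p-d$, and belongs to $L^p$ if $\alpha=d/p-d$. Both conclusions are false, since by Lemma~\ref{lower} this function is $\gtrsim|x|^{-\alpha-d}$ near $e$.

\smallskip

\textit{Step 2.} We estimate some oscillating functions. Choose a real $\vartheta\in C^\infty(G)$ and a ball $U$ centred at $e$ such that $X_1\vartheta\neq0$ on $\overline U$. Let $\Es=\e^{-b|\cdot|^2}$ with $b>0$ small. Integration by parts and the Gaussian bounds give
\begin{equation}\label{parts}
|(s^2L)^k\e^{-s^2L}X_Jh|\lesssim s^{-|J|}\|h\|_\infty\,\Es\qquad(h\in C_c^\infty(U),\ k\le m,\ |J|\le1).
\end{equation}
In particular $|Q_sh|\lesssim s\max_j\|X_jh\|_\infty\,\Es$.

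Let $\nu\ge1$, and let $a\in C_c^\infty(U)$ satisfy $|a|\le1$ and $|X_ja|\lesssim\nu^{1/2}$ for all $j$. Let $\omega$ be a smooth $2\pi$-periodic function with mean zero and $\|\omega\|_{C^1}\lesssim1$. If $\omega_1$ is its primitive with mean zero and $\tilde a=a/X_1\vartheta$, then
\[
a\,\omega(\nu\vartheta)=\nu^{-1}X_1\big(\tilde a\,\omega_1(\nu\vartheta)\big)-\nu^{-1}(X_1\tilde a)\,\omega_1(\nu\vartheta).
\]
Therefore, for $s\le1$,
\begin{equation}\label{osc}
|Q_s(a\,\omega(\nu\vartheta))|\lesssim\min\big(\nu s,(\nu s)^{-1/2}\big)\Es,\qquad|\e^{-L/2}(a\,\omega(\nu\vartheta))|\lesssim\nu^{-1/2}\Es.
\end{equation}

\textit{Step 3.} We show that $\alpha\ge0$, and that if $\alpha=0$ then
\begin{equation}\label{Linfty}
\|h\|_{F^{p,q}_0}\lesssim\|h\|_\infty\qquad(h\in C_c^\infty(U)).
\end{equation}
Let $\|h\|_\infty=1$, and let $\varphi\in C^\infty_c(U)$, $0\le\varphi\le1$, be equal to $1$ on the support of $h$. Apply~\eqref{rule} to $h=(h\e^{i\nu\vartheta})(\varphi\e^{-i\nu\vartheta})$ and let $\nu\to\infty$. If $\alpha<0$, then by~\eqref{osc} the Triebel--Lizorkin quasi-norms of both factors tend to $0$, which forces $h=0$. If $\alpha=0$, they are eventually bounded by a constant independent of $h$, which gives~\eqref{Linfty}.

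\smallskip

\textit{Step 4.} We show that $q=2$ if $\alpha=0$ and $p>1$. Fix a nonzero $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$, and a number $\beta>2$. For small $\eta>0$ write $\e^{i\eta\cos\tau}=c+\eta\,\omega(\tau)$, where $\omega$ has mean zero. Then $c$ is real, $1-c\approx\eta^2$ and $\|\omega\|_{C^1}\lesssim1$. Let $n=\lceil\eta^{-\beta}\rceil$, so that $c^n\to0$ as $\eta\to0$. With $\nu_k=2^{2^k}$, consider the products of Riesz type
\[
g_k=\varphi\prod_{j=1}^k\e^{i\eta\cos(\nu_j\vartheta)},\qquad h_\eta=g_n-c^n\varphi=\eta\sum_{k=1}^nc^{n-k}g_{k-1}\,\omega(\nu_k\vartheta).
\]
Since $|X_jg_{k-1}|\lesssim\nu_k^{1/2}$, estimate~\eqref{osc} applies to every summand. The function $\sum_{k\le n}\min(\nu_ks,(\nu_ks)^{-1/2})$ is uniformly bounded, and its $L^v_*$ quasi-norm is $\lesssim n^{1/v}$. Hence
\[
\Gs_vh_\eta\lesssim\eta\,n^{1/v}\Es\qquad(0<v\le\infty).
\]
If $q>2$, take $\beta<q$. Then $g_n$ and $\overline{g_n}$ tend to $0$ in $F^{p_1,q}_0$ and in $F^{p_4,q}_0$. But $|g_n|=\varphi$ and $g_n\overline{g_n}=\varphi^2$, which contradicts~\eqref{rule}.

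If $q<2$, then $\Gs_2h_\eta\lesssim(\Gs_qh_\eta)^{q/2}(\eta\Es)^{1-q/2}$, and $\|h_\eta\|_{F^{p,q}_0}\lesssim1$ by~\eqref{Linfty}. For $p<\infty$, H\"older's inequality and~\eqref{LP} give $\|h_\eta\|_p\lesssim\eta^{1-q/2}$. For $p=\infty$ we get instead
\begin{equation}\label{pinfty}
\|h_\eta\|_2^2\lesssim\eta^{2-q}\int_G(\Gs_qh_\eta)^q\,\Es^{2-q}\,\dd\mu\lesssim\eta^{2-q}.
\end{equation}
Both estimates contradict $|h_\eta|\ge(1-c^n)\varphi$ as $\eta\to0$.

\smallskip

\textit{Step 5.} We exclude the case $\alpha=0$, $q=2$, $p=\infty$. Since $\Gs_2h$ is lower semicontinuous,~\eqref{Linfty} gives $\|Q_sh(e)\|_{L^2_*}\lesssim\|h\|_\infty$. By Fatou's lemma this extends to all $h\in L^\infty(U)$. As $|s\partial_sQ_sh(e)|\lesssim\|h\|_\infty$, it follows that $\int_Uhk_s\,\dd\mu=Q_sh(e)\to0$ when $s\to0$. Thus $k_{1/n}\to0$ weakly in $L^1(U)$, and by the Dunford--Pettis theorem this sequence is uniformly integrable. This contradicts Lemma~\ref{lower}.
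\end{proof}

\section{The critical line}\label{sec:W}
On the line $\alpha=d(1/p-1)$, the obstruction found in Step 1 above is the function $|x|^{-d/p}$, which lies locally in weak $L^p$. This suggests the following substitute for~\eqref{rule}.

\begin{theorem}\label{weak}
Let $p\in(0,1)$, $\alpha=d(1/p-1)$ and $q\in(0,\infty]$.
\begin{itemize}
\item[(i)] Let $q>p$, and let $p_1,\dots,p_4\in(0,\infty]$ satisfy~\eqref{holder}. If $f\in F^{p_1,q}_\alpha\cap L^{p_3}$ and $g\in F^{p_4,q}_\alpha\cap L^{p_2}$, then $fg$ is tempered and
\begin{equation}\label{wrule}
\|\Gs_q(fg)\|_{L^{p,\infty}(\mu)}\lesssim\|f\|_{F^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{F^{p_4,q}_\alpha}.
\end{equation}
\item[(ii)] If $q\le p$ and $p_2=p_3=\infty$, then~\eqref{wrule} fails on $\Ss(G)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
We take $r_i=p_i$, so that $\kappa=1$ and $fg$ is tempered by Lemma~\ref{bilinear}. Assume $\|f\|_{p_3}=\|g\|_{p_2}=1$, and let $A=\|f^*\|_{p_1}+\|g^*\|_{p_4}$. By~\eqref{split}, it suffices to show that for each $t>0$ one has $T_q(f,g)\lesssim At^{-1/p}$ outside a set of measure $\lesssim t$.

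Replace $f$ and $g$ by $t^{1/p_3}f$ and $t^{1/p_2}g$, and define $R$ by
\[
R^{-\alpha}=At^{1/p_3-1/p_1}=At^{1/p_2-1/p_4}.
\]
The set $\Omega$ of points which are not $R$-good is open, and $\mu(\Omega)\lesssim t$ by Lemma~\ref{basic}~(iii). We have to prove that $T_q(f,g)\lesssim R^{-\alpha}$ outside a set of measure $\lesssim\mu(\Omega)$.

\smallskip

\textit{Step 1.} Fix $s\le1$ and let $z=(s/R)^\alpha$. Put $H=|f_s^\sharp g_s^\sharp|$ if $s\le R$, and $H=|fg|+|f|+|g|$ if $s>R$. We claim that
\begin{equation}\label{Hs}
[H]_{1,2K}(x',\sigma)\lesssim\min(z^2,1)+(\sigma/R)^\alpha\qquad(x'\notin\Omega,\ \sigma\le s).
\end{equation}
For $s>R$ this is Lemma~\ref{bilinear}. For $s\le R$, Proposition~\ref{peetre}~(i) gives $[f_s^\sharp-f^\sharp_\sigma]_\infty(x',\sigma)\lesssim z$, and likewise for $g$. The claim then follows from Lemmas~\ref{GN}~(i) and~\ref{bilinear} at the scale $\sigma$.

Letting $\sigma\to0$, we find $H\lesssim\min(z^2,1)$ a.e.\ outside $\Omega$. Now let $\varrho_s=\min(\varrho_\Omega,s)$, $x\notin\Omega$ and $y\in\Omega$. Apply~\eqref{Hs} with $\sigma=\varrho_s(y)$, taking for $x'$ a point of $G\setminus\Omega$ nearest to $y$ if $\sigma<s$, and $x'=x$ otherwise. This gives
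\[
\fint_{B(y,\varrho_s(y))}H\lesssim\e^{2Kd_C(x,y)/s}\big(\min(z^2,1)+(\varrho_s(y)/R)^\alpha\big).
\]
We integrate this inequality over $\Omega$ against $s^{-d}\e^{-(N+2K)d_C(x,y)/s}\dd\lambda(y)$, with $N$ large. Since $\varrho_s$ is $1$-Lipschitz, by Fubini's theorem the integral of the left-hand side is $\gtrsim E_s^{N+2K}(H\mathbf 1_\Omega)(x)$. Therefore
\begin{equation}\label{Ds}
s^{-\alpha}E_s^{N+2K}H(x)\lesssim R^{-\alpha}\big(\min(z,1/z)+D_s(x)\big),\qquad D_s\coloneqq E_s^N\big((\varrho_s/s)^\alpha\big)\lesssim1.
\end{equation}

\textit{Step 2.} We treat $D_s$ as a Marcinkiewicz integral. Take a Whitney covering of $\Omega$, and let $v=\min(q,1)>p$. If $x\notin\Omega$, then $d_C(x,y_i)\ge\sigma_i$. Since $\alpha+d=d/p$,
\[
D_s(x)\lesssim\sum_i(\sigma_i/s)^{d/p}\e^{-Nd_C(x,y_i)/(2s)},
\]
and hence
\[
\|D_s(x)\|_{L^v_*}^v\lesssim\sum_i\Big(\frac{\sigma_i}{d_C(x,y_i)}\Big)^{dv/p}\e^{-Nvd_C(x,y_i)/4}.
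\]
As $dv/p>d$ and $N$ is large, the integral of the $i$-th term over $G\setminus\Omega$ is $\lesssim\mu(B(y_i,\sigma_i/10))$. These balls are disjoint and lie in $\Omega$. By Chebyshev's inequality, $\|D_s\|_{L^v_*}\le1$ outside a set of measure $\lesssim\mu(\Omega)$. Since $D_s\lesssim1$, outside that set we also have $\|D_s\|_{L^q_*}\lesssim1$. Proposition~\ref{scales} and~\eqref{Ds} now give the required bound.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Assume~\eqref{wrule}. We exploit the well-known loss of a factor $\log n$ in the triangle inequality for $n$ functions in weak $L^1$.

\smallskip

\textit{Step 1.} We show that, for finitely many $y_i\in B(e,1)$ and $a_i>0$,
\begin{equation}\label{atoms}
\Big\|\,\Big\|s^{-\alpha}\sum_ia_ik_s(y_i^{-1}\,\cdot\,)\Big\|_{L^q_*}\Big\|_{L^{p,\infty}(\mu)}^p\lesssim\sum_ia_i^p.
\end{equation}
Since $p<1$, we may assume the points distinct. Let $f=\sum_if_{\eps_i}(y_i^{-1}\,\cdot\,)$, with $\eps_i=a_i^{1/d}\eps$ and $f_\eps$ as in~\eqref{bump}. Outside any fixed neighbourhood of $y_i$, the $i$-th summand decays faster than any power of $\eps$, and its $\Gs_q$-function is $o(\eps^d)$ in $L^p$. Hence, for small $\eps$, one has $\|f\|_\infty\lesssim1$ and $\|f\|^p_{F^{p,q}_\alpha}\lesssim\eps^{dp}\sum_i a_i^p$, with constants independent of the number of points. Moreover $\eps^{-d}Q_s(f^2)\to\sum_i a_ik_s(y_i^{-1}\,\cdot\,)$ pointwise. So~\eqref{atoms} follows from~\eqref{wrule} and Fatou's lemma.

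\smallskip

\textit{Step 2.} For small $\eta$, let $\Gamma_\eta$ be a maximal $\eta$-separated subset of $B(e,1)$. It has $\approx\eta^{-d}$ points. Put
\[
u_\eta(s,x)=\eta^{d/p}s^{-\alpha}\sum_{y\in\Gamma_\eta}k_s(y^{-1}x).
\]
Suppose that $d_C(x,\Gamma_\eta)\le c_0s$ and $s\le c_1\eta$, with $c_1\in(0,1)$ small. By Lemma~\ref{lower} and~\eqref{gauss}, the point nearest to $x$ dominates the sum, and $u_\eta(s,x)\gtrsim(\eta/s)^{d/p}$.

Let $n$ be a large integer. Define $Z_\eta(x)=(\eta/d_C(x,\Gamma_\eta))^d$ if this number lies between $(2/(c_0c_1))^d$ and $n$, and $Z_\eta(x)=0$ otherwise. If $Z_\eta(x)\ne0$, then $u_\eta(s,x)\gtrsim Z_\eta(x)^{1/p}\ge1$ for $s\in[\tau,2\tau]$, where $\tau=d_C(x,\Gamma_\eta)/c_0$. This interval is contained in $I_\eta=[n^{-1/d}\eta,\eta]$.

\smallskip

\textit{Step 3.} We have $|u_\eta(s,x)|\lesssim\eta^{d/p-d}s^{-d/p}$. Moreover, $u_\eta(s,x)\to0$ as $s\to0$, uniformly outside any neighbourhood of $\Gamma_\eta$. So we can choose successively $\eta_1>\dots>\eta_n$, and neighbourhoods $U_j$ of $\Gamma_{\eta_j}$ with $\lambda(U_j)\le n^{-2}$, such that the intervals $I_{\eta_k}$ are disjoint and
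\[
|u_{\eta_j}(s,x)|\le n^{-2}\qquad(j\ne k,\ s\in I_{\eta_k},\ x\notin U_j).
\]
Write $Z_k=Z_{\eta_k}$ and $S=\sum_kZ_k$. Since $q\le p$, outside $\bigcup_jU_j$ we have
\[
\Big\|\sum_ju_{\eta_j}(s,\cdot)\Big\|_{L^q_*}^p\gtrsim\Big(\sum_kZ_k^{q/p}\Big)^{p/q}\ge S.
\]
The functions $Z_k$ are supported in $B(e,2)$, and satisfy $\int Z_k\,\dd\lambda\approx\log n$ and $\int Z_k^2\,\dd\lambda\lesssim n$. Also, $\int Z_jZ_k\,\dd\lambda\lesssim(\log n)^2$ for $j<k$. Indeed, $Z_k$ is supported in the disjoint balls $B(y,\eta_k/2)$, $y\in\Gamma_{\eta_k}$, and has mean $\lesssim\log n$ on each. The majorant $\min(n,(\eta_j/d_C(\cdot,\Gamma_{\eta_j}))^d)$ of $Z_j$ varies by a bounded factor on each of these balls, and its integral over $B(e,2)$ is $\lesssim\log n$.

By the Paley--Zygmund inequality, $S\gtrsim n\log n$ on a subset of $B(e,2)$ of measure $\gtrsim1$. As $\lambda(\bigcup_jU_j)\le1/n$, estimate~\eqref{atoms} gives $n\log n\lesssim n$, which is false for large $n$.
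\end{proof}

\section{The Frazier--Jawerth spaces}\label{sec:F}
For $p=\infty$ and $q<\infty$ there is a second definition of Triebel--Lizorkin spaces, due to Frazier and Jawerth~\cite{FJ}; see~\cite{C2} for Lie groups. Given $f\in\Ss'(G)$, let $\Phi_s=(s^{-\alpha}|Q_sf|)^q$ and
\[
\|f\|_{\Fs^{\infty,q}_\alpha}=\|\e^{-L/2}f\|_\infty+\sup_{x\in G,\ s\le1}\Big(\fint_{B(x,s)}\int_0^s\Phi_\tau\,\frac{\dd\tau}\tau\Big)^{1/q}.
\]
Clearly $\|f\|_{\Fs^{\infty,q}_\alpha}\lesssim\|f\|_{F^{\infty,q}_\alpha}$. For $q=\infty$ the two definitions agree, so we assume $q<\infty$.

\begin{theorem}\label{FJ}
If every space $F^{\infty,q}_\alpha$ is replaced by $\Fs^{\infty,q}_\alpha$, then Theorem~\ref{main} holds with \textup{(b)} replaced by the condition $\alpha=0$, $q=2$, $1<p\le\infty$.
\end{theorem}

We need two lemmas. The first contains local versions of standard facts on Carleson measures, cf.~\cite{FJ,CV}.

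\begin{lemma}\label{carleson}
Let $\|f\|_{\Fs^{\infty,q}_\alpha}\le1$. Then
\begin{itemize}
\item[(i)] $\|f^*\|_\infty\lesssim1$;
\item[(ii)] $\fint_{B(x,s)}\big(\int_0^s\Phi_\tau\,\dd\tau/\tau\big)^n\lesssim1$ for every positive integer $n$ and $s\le1$;
\item[(iii)] $\big\|\,\|[g]_r(\cdot,s)\,s^{-\alpha}Q_sf\|_{L^q_*}\big\|_p\lesssim\|g\|_p$ if $0<r<p<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H\ge0$ varies by a bounded factor on balls of radius $s\le1$, then averaging over such balls gives
\begin{equation}\label{slow}
\int_GH\int_0^s\Phi_\tau\,\frac{\dd\tau}\tau\,\dd\lambda\lesssim\int_GH\,\dd\lambda.
\end{equation}
By Proposition~\ref{meanvalue}, $\Phi_s\lesssim\Psi_s\coloneqq\int_0^s(\tau/s)E_s^{2N_0}\Phi_\tau\,\dd\tau/\tau$. By~\eqref{slow}, $\Psi_s\lesssim1$, which proves (i).

Let $w=\e^{-N_0d_C(x,\cdot)/s}$. Since $E^{2N_0}_\sigma\mathbf 1_{B(x,s)}\lesssim w$ for $\sigma\le s$, Fubini's theorem and~\eqref{slow} give $\fint_{B(x,s)}\int_0^s\Psi_\sigma\,\dd\sigma/\sigma\lesssim1$. So~\eqref{slow} holds for $\Psi$ as well. Now the mean in (ii) is at most a constant times
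\[
s^{-d}\int_{\sigma_n<\dots<\sigma_1<s}\int_Gw\,\Psi_{\sigma_1}\cdots\Psi_{\sigma_n}\,\dd\lambda\,\frac{\dd\sigma_n}{\sigma_n}\cdots\frac{\dd\sigma_1}{\sigma_1}.
\]
Each $\Psi_\sigma$ varies by a bounded factor on balls of radius $\sigma$. We can thus integrate out $\sigma_n,\dots,\sigma_1$ in this order by~\eqref{slow}, and (ii) follows.

To prove (iii), let $\Omega_k=\{\Ms_rg>2^k\}$ and $S_k=(\int_0^{\varrho_{\Omega_k}}\Phi_s\,\dd s/s)^{1/q}$ for $k\in\mathbb Z$. By (ii) and a Whitney covering, $\int S_k^{2p}\,\dd\mu\lesssim\mu(\Omega_k)$. If $[g]_r(x,s)>\e^K2^k$, then $B(x,s)\subseteq\Omega_k$. Since $S_k$ vanishes outside $\Omega_k$,
\[
\|[g]_r(\cdot,s)\,s^{-\alpha}Q_sf\|_{L^q_*}\lesssim\Big(\sum_k2^{kq}S_k^q\Big)^{1/q}\lesssim(\Ms_rg)^{1/2}\sup_k2^{k/2}S_k.
\]
By the Cauchy--Schwarz inequality, the integral of the $p$-th power of the right-hand side is $\lesssim\|\Ms_rg\|_p^{p/2}(\sum_k2^{kp}\mu(\Omega_k))^{1/2}\lesssim\|g\|_p^p$.
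\end{proof}

For $2\le v<\infty$, with $f_B=\fint_Bf$ and $B$ ranging over the balls of radius at most $1$, let
\[
\|f\|_{\bmo_v}=\sup_x\Big(\fint_{B(x,1)}|f|^v\Big)^{1/v}+\sup_B\Big(\fint_B|f-f_B|^v\Big)^{1/v}.
\]
The second lemma follows the argument of Fefferman and Stein~\cite{FS}. For groups of polynomial growth, see~\cite{CR}.

\begin{lemma}\label{bmo}
If $f$ is a tempered function and $2\le v<\infty$, then $\|f\|_{\bmo_v}\approx\|f\|_{\Fs^{\infty,2}_0}$.
\end{lemma}

\begin{proof}
Let $B=B(x,s)$ with $s\le1$, and let $N$ be large. By~\eqref{dom},
\begin{equation}\label{off}
|Q_\tau h(y)|\lesssim(\tau/s)E^N_sh(y)\qquad\text{if }\tau\le s\text{ and }h=0\text{ on }B(y,s).
\end{equation}
Suppose first that $\|f\|_{\bmo_2}\le1$. Then $|\e^{-L/2}f|\lesssim1$, and a chain of balls along a geodesic gives $[f-f_B]_2(x,s)\lesssim1$. Write $f-f_B=f_1+f_2$ with $f_1=(f-f_B)\mathbf 1_{2B}$. Applying~\eqref{LP} to $f_1$ and~\eqref{off} to $f_2$, we get $\fint_B\int_0^s|Q_\tau f|^2\,\dd\tau/\tau\lesssim1$.

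Conversely, suppose that $\|f\|_{\Fs^{\infty,2}_0}\le1$, so that $\|Q_\tau f\|_\infty\lesssim1$ for $\tau\le 1$. Let $\tilde P_s$ be defined as $P_s$, with $2m$ in place of $m$. Then $s\partial_s\tilde P_s$ is a constant multiple of $Q_{s/\sqrt2}^2$. By~\eqref{dom} we obtain $\|\tilde P_1f\|_\infty\lesssim1$ and $\|X_j\tilde P_sf\|_\infty\lesssim1/s$. It is thus enough to bound the $L^v$ mean of $f-\tilde P_sf$ on $B$. For $h\in C_c^\infty(B)$,
\[
\Big|\int_G(f-\tilde P_sf)h\,\dd\mu\Big|\lesssim\int_G\int_0^s|Q_\tau f|\,|Q_\tau h|\,\frac{\dd\tau}\tau\,\dd\mu.
\]
The integral over $2B$ is $\lesssim\mu(B)^{1/v}\|h\|_{v'}$, by Lemma~\ref{carleson}~(ii) and~\eqref{LP}. The integral over $G\setminus2B$ is $\lesssim\|h\|_1\le\mu(B)^{1/v}\|h\|_{v'}$, by~\eqref{off}. The conclusion follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FJ}]
Steps 1--4 of the proof of Theorem~\ref{main}~(ii) give the necessity. Indeed, the upper bounds for the right-hand side of~\eqref{rule} remain valid, and~\eqref{pinfty} only requires a bound for the means of $(\Gs_qh_\eta)^q$ on unit balls.

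Assume (a), and choose the exponents $r_i<p_i$ as before. Let $\mathcal H$ be the right-hand side of~\eqref{pw}. By Lemma~\ref{carleson}~(i), $\|\mathcal H\|_p$ is controlled by the new right-hand side of~\eqref{rule}. If $p=\infty$, the result follows from Theorem~\ref{pointwise} and the identity $Q_s(fg)=gQ_sf+fQ_sg+\Rs_s(f,g)$.

If $p<\infty$, by the same identity and by symmetry it remains to estimate $|g|\,\|s^{-\alpha}Q_sf\|_{L^q_*}$ when $p_1=\infty$ and $p_2=p$. Normalize $f$ and $g$ at a regular point $x$ as in the proof of Theorem~\ref{pointwise}, and let $z=(s/R)^\alpha$. If $s>R$, then $s^{-\alpha}|gQ_sf|(x)\lesssim R^{-\alpha}z^{-\eps}$ by Lemma~\ref{bilinear}. If $s\le R$, then $s^{-\alpha}|Q_sf(x)|\lesssim R^{-\alpha}$, and
\[
|g(x)|\le|P_sg(x)|+|g_s^\sharp(x)|\lesssim[g]_{r_2}(x,s)+z
\]
by Lemma~\ref{GN}~(i). Therefore, almost everywhere,
\[
|g|\,\|s^{-\alpha}Q_sf\|_{L^q_*}\lesssim\mathcal H+\|[g]_{r_2}(\cdot,s)\,s^{-\alpha}Q_sf\|_{L^q_*},
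\]
and Lemma~\ref{carleson}~(iii) applies.

Finally, let $\alpha=0$, $q=2$ and $p>1$. Only the case $p_1=p_4=\infty$ is new. If $p=\infty$, we use Lemma~\ref{bmo} and the identity $fg-f_Bg_B=(f-f_B)g+f_B(g-g_B)$. If $p<\infty$, the rule is the analogue of an inequality of Kozono and Taniuchi~\cite{KT}. As in Section~\ref{sec:A}, by Lemma~\ref{bmo} it follows from
\[
\|f\|_{2p}^2\lesssim\|f\|_p\|f\|_{\bmo_{2p}}.
\]
To prove this, let $\|f\|_{\bmo_{2p}}=1$. For a.e.\ $x$ with $|f(x)|>1$ there is a largest ball $B=B(x,5^{-j})$, $j\ge1$, with $\fint_B|f|>1$. Then $\fint_{5B}|f|\le1$, so that $\fint_{5B}|f|^{2p}\lesssim1\le\fint_B|f|^p$. By Vitali's lemma, $\int_{\{|f|>1\}}|f|^{2p}\,\dd\mu\lesssim\|f\|_p^p$. The same bound on $\{|f|\le1\}$ is trivial.
\end{proof}

\section{Future developments}\label{sec:D}
Theorems~\ref{main} and~\ref{FJ} decide~\eqref{rule} for all exponents, but some related questions are left open. For $q\le p$, Theorem~\ref{weak} shows that the weak type rule fails when $p_2=p_3=\infty$; we have not classified the other quadruples $(p_1,\dots,p_4)$ in that range. Since~\eqref{pw} is a pointwise estimate, it may also be useful for spaces modelled on weighted, Lorentz or Morrey spaces. Finally, the proof of~\eqref{pw} does not use the positivity of the heat kernel, and we expect it to extend to the weighted subcoercive operators of~\cite{BCP}.

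\end{document}
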